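\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\cxi}{\mathtt{i}}
\newcommand{\trans}{{\mathsf T}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\RW}{\operatorname{FJRW}}
\newcommand{\wt}{\widetilde}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}
\title{LG/CY correspondence:\\ a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiodo and Ruan which identifies the Chen--Ruan cohomology of a finite quotient of a weighted projective Calabi--Yau hypersurface with the Fan--Jarvis--Ruan--Witten state space of its equation. We subtract the two Hodge polynomials sector by sector and find a telescoping sum. The same argument applies to nonabelian symmetry groups.
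\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
A quasihomogeneous polynomial $W$ can be read in two ways. It is the equation of a hypersurface $X_W$ in a weighted projective space, and it is a function on $\CC^N$ with a singularity at the origin. When $X_W$ is Calabi--Yau (CY), physicists regard the hypersurface and the Landau--Ginzburg (LG) model of the singularity as two phases of one theory \cite{Wi}. The construction of Fan, Jarvis, and Ruan \cite{FJR} turned this into a mathematical prediction, whose first part is that the two phases have the same space of states. Chiodo and Ruan \cite{CR} proved this part.

\medskip

\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Suppose that $W$ is a nondegenerate quasihomogeneous polynomial satisfying the CY condition, and that $G$ is a group of diagonal symmetries of $W$ which contains the grading element $J$. Put $\wt G=G/\langle J\rangle$. Then, for all $p$ and $q$,
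$$H^{p,q}_{\CR}([X_W/\wt G];\CC)\cong H^{p,q}_{\RW}(W,G;\CC).$$}

Here $W$ need not be invertible, the ambient space need not be Gorenstein, and $G$ need not lie in $SL_N(\CC)$. Together with a theorem of Krawitz, this yields mirror symmetry for Berglund--H\"ubsch pairs (Theorem \ref{thm:MS}).

The difficulty is that the isomorphism does not respect the decomposition into sectors. Powers of the hyperplane class on the CY side must be exchanged for LG classes attached to other group elements. In \cite{CR} both kinds of classes are placed on a diagram of rays and dots, which extends a model of Boissi\`ere, Mann, and Perroni \cite{BMP}. Their degrees are expressed by counting functions on the diagram, and a bijection is then constructed. Chiodo and Nagel \cite{CN} simplified the diagram and treated complete intersections. They first rewrite both sides as the relative orbifold cohomology of vector bundles, and then match the classes of the two bundles. Chiodo and Kalashnikov \cite[\S5]{CK} obtain this matching from $K$-equivalence, under which orbifold cohomology is invariant by motivic integration \cite{Ya}.

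\medskip

\noindent\textbf{The telescoping sum.}
We do not match classes at all. The sectors are indexed by points $\ga$ on finitely many circles. Let $C_\ga$ and $L_\ga$ be the contributions of $\ga$ to the Hodge polynomials, in variables $u$ and $v$, of the CY side and of the LG side, and let $t=uv$. We show that a single formula holds for every kind of sector:
\begin{equation}\label{eq:intro}
(1-t)(C_\ga-L_\ga)=t^{a(\ga)}-t^{a(\ga')}.
\end{equation}
Here $a$ is the age shift, and $\ga'$ is the sector preceding $\ga$ on its circle. The sum around a circle is zero, and this proves the theorem.

The diagram, its counting functions, and the bijection are no longer needed, nor are auxiliary vector bundles or $K$-equivalence. The proof uses one exact sequence and three classical facts, stated in \S\ref{sect:facts}. It does not rely on any result of \cite{CR}, \cite{CN}, or \cite{CK}.

The argument also extends to nonabelian groups (Theorem \ref{thm:nonab}). Basalaev and Ionov \cite[\S1.3]{BI} report that, beyond diagonal groups, the correspondence had been established only in special cases with five variables; see Mukai \cite{Mu}.

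\medskip

\noindent\textbf{The sources of the argument.}
Working one coset of $\CC^\times$ at a time is an idea of \cite{CR}. The formula for the age is also there, together with the observation that the CY condition cancels its linear part. The exact sequence is the classical comparison between a hypersurface and its Milnor fibre \cite{St,Do,Di}, used in \cite{CN} as well. Step functions such as $a$ go back to Landau's work on factorial ratios, and they govern hypergeometric Hodge numbers \cite{CG}. In that setting, the identity \eqref{eq:telescope} for the circle through $1$ amounts to the equality of two expressions for an Ehrhart $\delta$-polynomial recorded by Rodriguez Villegas \cite[\S4]{RV}. Our contribution is to reduce the whole theorem to \eqref{eq:intro}.

\subsection{Structure of the paper}
Section \ref{sect:BH} recalls the application to mirror symmetry. Section \ref{sect:sides} defines the two state spaces and states the correspondence. Section \ref{sect:warmup} checks one case by hand. The proofs are in Section \ref{sect:main}, and Section \ref{sect:exa} illustrates them.

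\section{The mirror symmetry statement}\label{sect:BH}
We use the terminology of Section \ref{sect:sides}. Let $W=\sum_{i=1}^N\prod_{j=1}^Nx_j^{m_{ij}}$ be a nondegenerate polynomial with $N$ monomials which satisfies the CY condition. Let $G\subset SL_N(\CC)$ be a group of diagonal symmetries of $W$ containing $J$.

The Berglund--H\"ubsch transpose $W^\trans$ has exponent matrix $M^\trans$, where $M=(m_{ij})$; see \cite{BH}. Let $\rho_j$ be the diagonal matrix obtained by applying $\exp(2\pi\cxi\,\cdot\,)$ to the entries of the $j$th column of $(M^\trans)^{-1}$. The dual group $G^\trans$ consists of the products $\prod_j\rho_j^{b_j}$ for which the monomial $\prod_jx_j^{b_j}$ is $G$-invariant. The pair $(W^\trans,G^\trans)$ satisfies the same hypotheses as $(W,G)$; see \cite{KS,Kr}. Krawitz \cite{Kr} proved that
\begin{equation}\label{eq:Kr}
H^{p,q}_{\RW}(W,G;\CC)\cong H^{N-2-p,q}_{\RW}(W^\trans,G^\trans;\CC).
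\end{equation}
The LG/CY correspondence translates this into geometry.

\begin{thm}[Chiodo--Ruan]\label{thm:MS}
For $(W,G)$ as above and for all $p$ and $q$,
$$H^{p,q}_{\CR}([X_W/\wt G];\CC)\cong H^{N-2-p,q}_{\CR}([X_{W^\trans}/\wt{G^\trans}];\CC).$$
\end{thm}

Nothing in this section enters the proof of the correspondence.

\section{The two state spaces and the correspondence}\label{sect:sides}

\subsection{The polynomial and the groups}
Let $w_1,\dots,w_N,d$ be positive integers without a common factor. For $\la\in\CC^\times$, write $\bar\la$ for the diagonal matrix with entries $\la^{w_1},\dots,\la^{w_N}$. Let $W$ be a polynomial on $\CC^N$ such that $W(\bar\la x)=\la^dW(x)$. We assume that $W$ is \emph{nondegenerate}: the origin is its only critical point, and $W$ determines the charges $w_j/d$. The second requirement says that the exponent matrix has rank $N$, so only finitely many diagonal matrices preserve $W$. We also impose the \emph{CY condition}
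\begin{equation}\label{eq:CY}
w_1+\dots+w_N=d.
\end{equation}
The $w_j$ then have no common factor. Hence $\la\mapsto\bar\la$ is injective, and we identify $\CC^\times$ with its image.

Let $G$ be a group of diagonal matrices which preserves $W$ and contains the element $J=\bar\xi$, where $\xi=\exp(2\pi\cxi/d)$. Put
$$\Gamma=G\,\CC^\times,\qquad K=\{g\bar\la\mid g\in G,\ |\la|=1\}\subset\Gamma.$$
The rule
\begin{equation}\label{eq:chi}
W(\ga x)=\chi(\ga)W(x)
\end{equation}
defines a character $\chi\colon\Gamma\to\CC^\times$, with $\chi(g\bar\la)=\la^d$. It is surjective. Its kernel is $G$, because $J\in G$.

For $\ga\in\Gamma$, let $V_\ga\subset\CC^N$ be the fixed subspace and $n_\ga$ its dimension. Outside $K$ we have $V_\ga=0$. We write $\fr{\theta}\in[0,1)$ for the fractional part of $\theta\in\RR$. The \emph{age} of a diagonalizable operator with eigenvalues $\exp(2\pi\cxi\theta_j)$ is $\sum_j\fr{\theta_j}$.

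\subsection{Hodge polynomials}\label{sect:facts}
Cohomology has complex coefficients and carries Deligne's mixed Hodge structure. This structure is compatible with the exact sequence of a pair of varieties, and with the identification $H^*(Y/G)=H^*(Y)^G$ for a finite group $G$.

For a mixed Hodge structure or a bigraded space $H$ with Hodge numbers $h^{p,q}$, we set
$$h(H)=\sum_{p,q}h^{p,q}u^pv^q,\qquad t=uv.$$
There are no signs, and we allow real exponents; such finite sums form an integral domain. The function $h$ is additive in short exact sequences, and the Tate twist $(-1)$ multiplies it by $t$. For a variety $Y$ we put $h(Y)=\sum_kh(H^k(Y))$.

We use the following classical facts.
\begin{itemize}
\item[(A)] The quotient of an $(n-1)$-dimensional weighted projective space by a finite group of weight-preserving linear maps has Hodge polynomial $1+t+\dots+t^{n-1}$. For the trivial group see \cite{Do}. In general the group acts trivially on cohomology, because the invertible weight-preserving linear maps form a connected group.
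\item[(B)] Projective varieties with quotient singularities have pure cohomology and satisfy Poincar\'e duality. If $Z\subset P$ are two such varieties, and $Z$ is empty or of pure codimension one, duality gives the Thom isomorphism $H^k(P,P\setminus Z)\cong H^{k-2}(Z)(-1)$. See \cite{PS}.
\item[(C)] If $n\ge1$ and the origin is the only critical point of a quasihomogeneous polynomial $f$ on $\CC^n$, then the reduced cohomology of $\{f=1\}$ is concentrated in degree $n-1$. See \cite[\S\S6, 9]{Mi}.
\end{itemize}

\subsection{The CY side}
The orbifold $[X_W/\wt G]$ is the quotient stack of $\{W=0\}\setminus\{0\}$ by $\Gamma$. For $\ga\in K$ consider the projective varieties
$$P_\ga=(V_\ga\setminus\{0\})/\Gamma,\qquad Z_\ga=\{W=0\}\subset P_\ga.$$
If $Z_\ga$ is nonempty, let $\iota_\ga$ be the age of $\ga$ on $T_x\{W=0\}$, where $x\ne0$ is a point of $\{W=0\}$ fixed by $\ga$. It does not depend on $x$, as Step 1 below shows. Chen--Ruan cohomology is the sum over the nonempty sectors
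$$H^{p,q}_{\CR}([X_W/\wt G];\CC)=\bigoplus_{\ga}H^{p-\iota_\ga,\,q-\iota_\ga}(Z_\ga).$$
Thus $\ga$ contributes
$$C_\ga=t^{\iota_\ga}h(Z_\ga)$$
to its Hodge polynomial. We set $C_\ga=0$ if $Z_\ga$ is empty.

\subsection{The LG side}
For $\ga\in G$, let $F_\ga=\{x\in V_\ga\mid W(x)=1\}$ and
$$\Hcal_\ga=H^{n_\ga}(V_\ga,F_\ga)^G.$$
In \cite{FJR,CR} the subset $\{\operatorname{Re}W>R\}$ of $V_\ga$, with $R\gg0$, appears in place of $F_\ga$. This gives the same space. Indeed, the $\CC^\times$-action trivializes $W$ over the right half-plane, so both subsets include into $V_\ga\cap\{\operatorname{Re}W>0\}$ by $G$-equivariant homotopy equivalences. The Hodge structure on $\Hcal_\ga$ is that of the pair $(V_\ga,F_\ga)$. The FJRW state space is
$$H^{p,q}_{\RW}(W,G;\CC)=\bigoplus_{\ga\in G}(\Hcal_\ga)^{p+1-\age(\ga),\,q+1-\age(\ga)},$$
where the age is taken on $\CC^N$. Thus $\ga$ contributes
$$L_\ga=t^{\age(\ga)-1}h(\Hcal_\ga)$$
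to its Hodge polynomial. We set $L_\ga=0$ for $\ga\in K\setminus G$.

\subsection{The statement}

\begin{thm}[Chiodo--Ruan]\label{thm:main}
Suppose that $W$ is a nondegenerate quasihomogeneous polynomial satisfying the CY condition, and that $G$ is a group of diagonal symmetries of $W$ which contains $J$. Then, for all $p$ and $q$,
$$H^{p,q}_{\CR}([X_W/\wt G];\CC)\cong H^{p,q}_{\RW}(W,G;\CC).$$
\end{thm}

Both spaces are also defined for a finite group $G\subset GL_N(\CC)$ which preserves $W$, contains $J$, and commutes with $\CC^\times$. As usual, the sums then run over conjugacy classes. In the definitions of $P_\ga$ and $\Hcal_\ga$, the groups $\Gamma$ and $G$ are replaced by the centralizers $\Gamma_\ga$ and $G_\ga$ of $\ga$ in them.

\begin{thm}\label{thm:nonab}
The conclusion of Theorem \ref{thm:main} holds for every such group.
\end{thm}

\section{A first example}\label{sect:warmup}

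\begin{exa}[a K3 surface in a non-Gorenstein space]\label{exa:K3}
Take $G=\langle J\rangle$ and $W=x_1^5+x_2^5+x_3^5+x_3x_4^2$, of degree $5$ for the weights $(1,1,1,2)$. Label the element $\bar\la$ by $s\in[0,1)$, where $\la=\exp(2\pi\cxi s)$.

The CY side has two sectors: the surface itself at $s=0$, and its orbifold point $(0:0:0:1)$, of age $1$, at $s=1/2$. The LG side has five sectors, of ages $0,1,2,2,3$. The Jacobian ring of $W$ has dimensions $1,18,1$ in degrees $0,5,10$, so the primitive cohomology of the surface has Hodge polynomial $Q=u^2+18uv+v^2$. The contributions are as follows.
$$
\begin{array}{c||c|c|c|c|c|c}
s&0&1/5&2/5&1/2&3/5&4/5\\ \hline
C_\ga&Q+1+t+t^2&0&0&t&0&0\\
L_\ga&Q&1&t&0&t&t^2
\end{array}
$$
The rows have the same sum, although they differ in every column. After multiplication by $1-t$, the six differences are
\begin{equation}\label{eq:six}
1-t^3,\quad t-1,\quad t^2-t,\quad t-t^2,\quad t^2-t,\quad t^3-t^2.
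\end{equation}
In cyclic order, the positive term of each cancels the negative term of the next.
\end{exa}

\section{Proof of the main result: a telescoping sum}\label{sect:main}
We have to show that $\sum_{\ga\in K}C_\ga$ and $\sum_{\ga\in K}L_\ga$ are finite sums and are equal. We express both degree shifts by one function (Step 1), compute $C_\ga-L_\ga$ (Step 2), and add up (Step 3). For $\ga\in K$, set
$$
a(\ga)=\age(\ga)-\age(\chi(\ga)),\qquad
m(\ga)=\begin{cases}n_\ga-1&\text{if }\ga\in G,\\ n_\ga&\text{if }\ga\notin G,\end{cases}
$$
where $\chi(\ga)$ is regarded as a $1\times1$ matrix.

\medskip

\paragraph{Step 1: \emph{the age}.}
Let $x\in V_\ga\setminus\{0\}$. Then $dW_x\neq0$, and differentiating \eqref{eq:chi} gives
$$dW_x\circ\ga=\chi(\ga)\,dW_x.$$
So $\ga$ acts by $\chi(\ga)$ on the line $\CC^N/\ker dW_x$. If $W(x)=0$, this kernel is $T_x\{W=0\}$, and therefore $\iota_\ga=a(\ga)$.

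If $\ga\in G$, then $\chi(\ga)=1$ and $\age(\ga)=a(\ga)$. In this case $dW_x$ vanishes on the image of $\ga-1$, which is a complement of $V_\ga$, so it cannot vanish on $V_\ga$. Hence, for $\ga\in G$, the origin is the only critical point of $W|_{V_\ga}$.

\medskip

\paragraph{Step 2: \emph{one sector}.}

\begin{lem}\label{lem:sector}
For every $\ga\in K$,
$$C_\ga-L_\ga=t^{a(\ga)}\,\frac{1-t^{m(\ga)}}{1-t}.$$
\end{lem}

\begin{proof}
We drop $\ga$ from the notation. If $\ga\notin G$, then $\chi(\ga)\ne1$, and $W$ vanishes on $V$ by \eqref{eq:chi}. So $Z=P$, $L=0$, and $m=n$. The formula follows from (A), both sides being zero if $n=0$.

If $\ga\in G$ and $n=0$, then $C=0$, $L=t^{a-1}$, and $m=-1$, so the formula holds.

Let $\ga\in G$ and $n\ge1$. By Step 1, fact (B) applies to $Z\subset P$ and fact (C) applies to $F$. Since $\chi$ is onto with kernel $G$, each $\Gamma$-orbit in $V\setminus\{W=0\}$ meets $F$ in exactly one $G$-orbit. Thus $P\setminus Z=F/G$.

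The restriction of reduced cohomology $\wt H^k(P)\to\wt H^k(F)^G$ is zero. Indeed, it factors through $\wt H^k(V\setminus\{0\})$, which vanishes for even $k$, while $\wt H^k(P)$ vanishes for odd $k$. By (B), the exact sequence of the pair $(P,P\setminus Z)$ therefore breaks into
$$0\longrightarrow\wt H^{k-1}(F)^G\longrightarrow H^{k-2}(Z)(-1)\longrightarrow\wt H^k(P)\longrightarrow0.$$
By (C) the first term vanishes for $k\ne n$. For $k=n$ it equals $\Hcal$, because $V$ is contractible. Summing over $k$ and using (A), we get
$$t\,h(Z)=h(\Hcal)+t\,\frac{1-t^{n-1}}{1-t}.$$
Multiplication by $t^{a-1}$ gives the formula.
\end{proof}

\paragraph{Step 3: \emph{one circle}.}
The group $K$ is a finite disjoint union of cosets of the circle $\{\bar\la\mid|\la|=1\}$. Fix one, and choose in it an element $g\in G$, with diagonal entries $\exp(2\pi\cxi\theta_j)$. The coset is parametrized bijectively by $s\in\RR/\ZZ$ through $\ga_s=g\bar\la$, where $\la=\exp(2\pi\cxi s)$. We have
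\begin{equation}\label{eq:step}
a(\ga_s)=\fr{\theta_1+w_1s}+\dots+\fr{\theta_N+w_Ns}-\fr{ds}.
\end{equation}
Let $s_1<\dots<s_r$ be the points of $[0,1)$ at which at least one of these $N+1$ fractional parts vanishes, and put $s_0=s_r-1$. At every other point of $[0,1)$ we have $V_{\ga_s}=0$ and $\ga_s\notin G$, so neither side receives a contribution.

By the CY condition the slopes in \eqref{eq:step} cancel, so $a(\ga_s)$ is constant on each interval $[s_{i-1},s_i)$. As $s$ increases to $s_i$, each fractional part which vanishes at $s_i$ tends to $1$, and the others are continuous. Among the first $N$, exactly $n_{\ga_{s_i}}$ vanish at $s_i$. The last one vanishes exactly when $\ga_{s_i}\in G$. Hence
\begin{equation}\label{eq:jump}
a(\ga_{s_{i-1}})=a(\ga_{s_i})+m(\ga_{s_i}).
\end{equation}
Together with Lemma \ref{lem:sector}, this is \eqref{eq:intro}. Since $\ga_{s_0}=\ga_{s_r}$, we obtain
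\begin{equation}\label{eq:telescope}
(1-t)\sum_{i=1}^r\bigl(C_{\ga_{s_i}}-L_{\ga_{s_i}}\bigr)
=\sum_{i=1}^r\bigl(t^{a(\ga_{s_i})}-t^{a(\ga_{s_{i-1}})}\bigr)=0.
\end{equation}
Adding over the cosets, we find that the two state spaces have the same finite dimension in every bidegree. Theorem \ref{thm:main} follows. \qed

\medskip

\noindent\emph{Proof of Theorem \ref{thm:MS}.}
As in \cite{CR}, apply Theorem \ref{thm:main} to both sides of \eqref{eq:Kr}. \qed

\medskip

\noindent\emph{Proof of Theorem \ref{thm:nonab}.}
Since $\CC^\times$ is central in $\Gamma$, we have $\Gamma_\ga=G_\ga\CC^\times$, and $\chi$ maps $\Gamma_\ga$ onto $\CC^\times$ with kernel $G_\ga$. So Steps 1 and 2 hold with quotients and invariants taken under $\Gamma_\ga$ and $G_\ga$. Step 3 holds in coordinates which diagonalize $g$ and $\CC^\times$ simultaneously.

The conjugacy class of $\ga$ in $\Gamma$ is its orbit under conjugation by $G$, and it has $|G|/|G_\ga|$ elements. The difference of the two Hodge polynomials is therefore
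$$\sum_{\ga\in K}\frac{|G_\ga|}{|G|}\,(C_\ga-L_\ga).$$
The group $G_{g\bar\la}=G_g$ does not vary along a circle, so this sum vanishes by \eqref{eq:telescope}. \qed

\begin{rem}
The earlier combinatorial models can be read off \eqref{eq:telescope}. Expand the quotient in Lemma \ref{lem:sector} into monomials. A sector with $m>0$ gives $m$ positive monomials, which are the internal dots of \cite{CR}. A sector with $m=-1$ gives one negative monomial, which is an empty ray. The matching in \cite{CR} pairs off these monomials one by one. When the quotient is left unexpanded, all cancellation takes place between neighbouring sectors.
\end{rem}

\section{Examples}\label{sect:exa}

\begin{exa}
In Example \ref{exa:K3} there is one circle, and on it $a(\ga_s)=3\fr{s}+\fr{2s}-\fr{5s}$.
$$
\begin{array}{c||c|c|c|c|c|c}
s&0&1/5&2/5&1/2&3/5&4/5\\ \hline
m&3&-1&-1&1&-1&-1\\
a&0&1&2&1&2&3\\
a+m&3&0&1&2&1&2
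\end{array}
$$
The last row is a cyclic shift of the one above it, as \eqref{eq:jump} requires. The binomials $t^a-t^{a+m}$ are those of \eqref{eq:six}.
\end{exa}

\begin{exa}[a nonabelian group outside $SL_3(\CC)$]
Let $W=x_1^3+x_2^3+x_3^3$ and $G=\langle J\rangle\times S_3$, where $S_3$ permutes the variables. Up to conjugacy there are three circles. The circle through $1$ contributes $1+t$ to each side. The circle through a $3$-cycle contributes nothing.

On the circle through the transposition $(12)$ we have $a(\ga_s)=2\fr{s}+\fr{\frac12+s}-\fr{3s}$. The CY sectors consist of three points at $s=0$ and of the point $(1:-1:0)$ at $s=1/2$.
$$
\begin{array}{c||c|c|c|c}
s&0&1/3&1/2&2/3\\ \hline
m&1&-1&1&-1\\
a&1/2&3/2&1/2&3/2\\
C_\ga&3t^{1/2}&0&t^{1/2}&0\\
L_\ga&2t^{1/2}&t^{1/2}&0&t^{1/2}
\end{array}
$$
Both state spaces have Hodge polynomial $1+4t^{1/2}+t$, that of a projective line with four orbifold points of order two.
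\end{exa}

\end{document}
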